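# Chow rings of finite groups of Lie type at all non-torsion primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G^F$ be a finite group of Lie type in characteristic $p$, possibly twisted. We compute the Chow ring of its classifying space over $\mathbb C$ after inverting only $p$ and the torsion primes of $G$, and we show that the formula cannot be extended to any of these primes. In particular, for the finite linear, unitary and symplectic groups it suffices to invert $p$.

## 1. Introduction

For a finite group $\Gamma$ and a field $k$, let $CH^*B\Gamma_k$ be Totaro's Chow ring of the classifying space [T1].

### Previous results

Guillot [Gu] computed $CH^*B\mathrm{GL}_n(\mathbb F_q)_{\mathbb C}/\ell$ for odd primes $\ell\nmid q$. Brokemper [Br, Theorem A] computed the complex Chow rings of

- $\mathrm{GL}_n(\mathbb F_q)$ and $\mathrm{Sp}_{2m}(\mathbb F_q)$ after inverting $2p$, or only $p$ if $q\equiv1\pmod 4$;
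- $\mathrm{SL}_n(\mathbb F_q)$ after inverting $p(q-1)$.

His method is to compute in characteristic $p$ and then specialize. It requires the Sylow subgroups to be products of iterated wreath products of cyclic groups. (This condition fails at the prime $2$ for $\mathrm{Sp}_2(\mathbb F_5)$, so the symplectic case with $q\equiv 1 \pmod 4$ needs another argument. Ours supplies one.)

To my knowledge these are the strongest previous results for these families. For other split groups, Guillot computed a quotient of complex cobordism, but not the Chow ring. Yaylali [Yay] studies the motive of $BG^F$ in characteristic $p$ with rational coefficients, which does not detect the torsion groups considered here.

### New results

Let $G$ be a connected reductive group over $\overline{\mathbb F}_p$. Let $F$ be a Steinberg endomorphism, meaning that some power of $F$ is the Frobenius of a model over a finite field. Choose an $F$-stable maximal torus $T$, with Weyl group $W$, and a Borel subgroup $B\supset T$. Put $S=\operatorname{Sym}X^*(T)$.

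The torsion index $t(G)$ is the positive generator of the image of the characteristic map $S^{\dim G/B}\to CH_0(G/B)=\mathbb Z$. Its prime divisors are the *torsion primes* of $G$. By [Bo, De, St], they are:

- the primes dividing the order of the fundamental group of $[G,G]$;
- $2$, if $G$ has a simple factor not of type $A_n$ or $C_n$;
- $3$, if $G$ has a factor of type $F_4,E_6,E_7$ or $E_8$;
- $5$, if $G$ has a factor of type $E_8$.

**Theorem A.** *Let $\Lambda=\mathbb Z[1/(p\,t(G))]$. There is an isomorphism of graded rings*
$$CH^*(BG^F_{\mathbb C})\otimes\Lambda\;\cong\;(S^W\otimes\Lambda)\big/\big(f-F^*f : f\in S^W\big).$$

There is no hypothesis on $q$ or on the centre of $G$. The unitary, triality, Suzuki and Ree groups are included.

By [De], $S^W\otimes\Lambda$ is a polynomial ring on homogeneous elements $f_i$, whose degrees $d_i$ are the degrees of $W$. For split $G$ the theorem therefore reads
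$$CH^*(BG(\mathbb F_q)_{\mathbb C})\otimes\Lambda\cong\Lambda[f_1,\dots,f_r]/\big((q^{d_i}-1)f_i\big).\tag{1}$$
For example, this computes the Chow ring of $E_8(q)$ after inverting $30p$.

Write $\mathrm{GL}_n^\varepsilon(q)$ and $\mathrm{SL}_n^\varepsilon(q)$ for the linear groups if $\varepsilon=1$, and for the unitary groups if $\varepsilon=-1$.

**Corollary B.** *For every power $q$ of $p$,*
$$\begin{aligned}
CH^*B\mathrm{GL}^\varepsilon_n(q)_{\mathbb C}[1/p]&=\mathbb Z[1/p][c_1,\dots,c_n]/\big((q^i-\varepsilon^i)c_i\big),\\
CH^*B\mathrm{SL}^\varepsilon_n(q)_{\mathbb C}[1/p]&=\mathbb Z[1/p][c_2,\dots,c_n]/\big((q^i-\varepsilon^i)c_i\big),\\
CH^*B\mathrm{Sp}_{2m}(q)_{\mathbb C}[1/p]&=\mathbb Z[1/p][c_2,c_4,\dots,c_{2m}]/\big((q^{2i}-1)c_{2i}\big),
\end{aligned}$$
*where the $c_i$ are the Chern classes of the Brauer lift of the natural representation.*

Brokemper asks whether specialization to characteristic $p$ is an isomorphism away from $p$ for every finite group. We prove this in the following cases, for any residue characteristic.

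**Theorem C.** *Let $\ell\ne p_0$ be primes. The specialization map*
$$\mathrm{sp}\colon CH^*B\Gamma_{\overline{\mathbb Q}_{p_0}}\otimes\mathbb Z_{(\ell)}\longrightarrow CH^*B\Gamma_{\overline{\mathbb F}_{p_0}}\otimes\mathbb Z_{(\ell)}$$
*is an isomorphism in each of the following cases:*

1. *$\Gamma=G^F$ and $\ell\nmid p\,t(G)$.*
2. *$\Gamma=\mathrm O(V)$ or $\mathrm{SO}(V)$, for a nondegenerate quadratic space $V$ over $\mathbb F_q$, and $\ell\nmid q$.*
3. *$\Gamma$ is an alternating group.*
4. *A Sylow $\ell$-subgroup of $\Gamma$ has an abelian subgroup of index at most $\ell$.*

The set of inverted primes in Theorem A is optimal.

**Theorem D.** *Let $\ell$ divide $p\,t(G)$. The rings $CH^*BG^F_{\mathbb C}$ and $S^W/(f-F^*f)$ have non-isomorphic reductions modulo $\ell$ in each of the following cases:*

1. *$\ell=p$ and $G$ is not a torus.*
2. *$\ell\neq p$, $G$ is split over $\mathbb F_p$, and $F$ is the $p^a$-Frobenius with $a$ sufficiently divisible.*

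Finally, we extend Guillot's comparison with cobordism from $\mathrm{GL}_n$ to all the groups whose cobordism he computed.

**Corollary E.** *Let $G$ be split, $\Gamma=G(\mathbb F_q)$ and $\ell\nmid p\,t(G)$. Then $CH^*B\Gamma_{\mathbb C}/\ell$ injects into $H^*(\Gamma,\mathbb F_\ell)$, and Totaro's map*
$$CH^*B\Gamma_{\mathbb C}/\ell\to MU^*(B\Gamma)\hat\otimes_{MU^*}\mathbb F_\ell$$
*is an isomorphism.*

We do not give a formula at the torsion primes, and we do not settle Brokemper's question for arbitrary finite groups.

### Method

We follow Brokemper's plan of computing in characteristic $p$ and specializing. The main work is Theorem C.

We build classifying stacks by cutting and pasting, in the spirit of the linear schemes used by Totaro [T3]. The new point is to do this *relative to a character* $\chi\colon P\to A$. This gives access to $\ker\chi$, and hence to groups such as the Sylow subgroups of $\mathrm{SL}_n(\mathbb F_q)$, which need not be wreath products.

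The use of cyclic powers comes from [T1]. The application of Reiner's classification of lattices to monomial actions comes from Chu–Kang [CK] and Pădurariu [Pa].

## 2. Linear stacks over $BA$

Fix primes $\ell\neq p_0$. Let $R$ be the ring of integers of the maximal unramified extension $K$ of $\mathbb Q_{p_0}$, and let $k=\overline{\mathbb F}_{p_0}$ be its residue field. The ring $R$ is an excellent henselian discrete valuation ring. It contains all $\ell$-power roots of unity, and $R^\times$ is $\ell$-divisible.

In Sections 2–4 we use these conventions.

- A *stack* is a quotient $[X/P]$ of a quasi-projective $R$-scheme by a finite $\ell$-group. Its *dimension* is the larger of $\dim X_K$ and $\dim X_k$.
- Tori are split over $R$, and vector bundles have constant rank.
- The letters $A,A'$ denote finite abelian $\ell$-groups, and $C$ denotes a cyclic group of order $\ell$.

**Definition 2.1.** Let $\mathcal L(A)$ be the smallest class of stacks over $BA$ that is closed under isomorphism over $BA$ and satisfies the following.

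- **(L0)** It contains $BA'\to BA$ for every subgroup $A'\subset A$.
- **(L1)** If $\mathcal Z\subset\mathcal X$ is closed and two of $\mathcal Z$, $\mathcal X$, $\mathcal X\setminus\mathcal Z$ belong to it, then so does the third.
- **(L2)** A vector bundle over $\mathcal X$ belongs to it if and only if $\mathcal X$ does.
- **(L3)** Suppose that for every $c$ there are a vector bundle $\mathcal E\to\mathcal X$ and an open substack $\mathcal U\subset\mathcal E$ in the class, with $\dim(\mathcal E\setminus\mathcal U)\le\operatorname{rk}\mathcal E-c$. Then $\mathcal X$ belongs to it.

We call the members of $\mathcal L(A)$ *linear*. A homomorphism $\chi\colon P\to A$ is *linear* if $BP\to BA$ is. A group $P$ is *linear* if $P\to1$ is.

By (L1), linearity depends only on the reduced structure, and a stack with a finite closed filtration with linear strata is linear.

We often use the *coordinate strata* of a product of affine and projective spaces. These are the tori on which prescribed coordinates vanish and the others are invertible. If a group $P$ acts monomially, the quotient stack has a closed filtration with strata $[Y/P_Y]$. Here $Y$ runs over orbit representatives of the coordinate strata, and $P_Y$ is the stabilizer of $Y$.

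**Lemma 2.2.**

*(a) Over a linear stack, the following are linear: the complement of the zero section in a vector bundle, a torsor under a torus, and the projectivization of a direct sum of line bundles.*

*(b) Let a finite abelian $\ell$-group $D$ act by translations on a torus $\mathbb T$, possibly trivial. For every $\chi\colon D\to A$, the stack $[\mathbb T/D]$ belongs to $\mathcal L(A)$.*

*(c) Given $A\to A'$, composition with $BA\to BA'$ maps $\mathcal L(A)$ to $\mathcal L(A')$, and pullback maps $\mathcal L(A')$ to $\mathcal L(A)$. For any $A$ and $A'$, the product maps $\mathcal L(A)\times\mathcal L(A')$ to $\mathcal L(A\times A')$.*

*Proof.* (a) The first case follows from (L1) and (L2), and the second follows by iterating the first. The third space has a filtration whose strata are vector bundles over the base.

(b) Embed $D$ in $\mathbb G_m^r(R)$ and let it act on $(\mathbb A^N\setminus0)^r$. It acts faithfully by translations on each coordinate stratum $Y$. Over $BA$ we have
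$$[Y/D]\cong[(Y/\ker\chi)/\chi(D)].$$
This is a torus torsor over $B\chi(D)$, so it is linear. Letting $N$ grow, (L3) shows that $BD$ is linear. Finally, $[\mathbb T/D]$ is a torus torsor over $BD$.

(c) Consider composition, pullback, and product with a fixed stack. Each preserves closed substacks and their complements, preserves vector bundles and their ranks, and increases dimensions by at most a constant. So it suffices to treat the generators (L0), one variable at a time in the case of products.

For composition, use (b). The pullback of a generator is the quotient of a finite $A$-set by $A$, hence a disjoint union of generators. A product of generators is a generator. ∎

We record three consequences of (c).

- If $\chi\colon P\to A$ is linear, then $P$ is linear.
- If $\chi$ is also surjective, then $P\times_AA'$ is linear for every $A'\to A$, because its classifying stack is $BP\times_{BA}BA'$. In particular, $\ker\chi$ is linear.
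- If $\chi_i\colon P_i\to A$ are linear for $i=1,2$, then so is $\chi_1\chi_2\colon P_1\times P_2\to A$. If both are surjective, then $P_1\times_AP_2\to A$ is linear too.

## 3. Groups with an abelian subgroup of index $\ell$

**Proposition 3.1.** *Let $P$ be a finite $\ell$-group with an abelian subgroup of index at most $\ell$. Then every homomorphism $\chi$ from $P$ to a cyclic $\ell$-group $A$ is linear.*

We use the following case of Reiner's classification [Re]. Let $L$ be a $\mathbb ZC$-lattice, and let $L_0$ be the kernel of the norm element on $L$. If $L_0$ is free over $\mathbb Z[\zeta_\ell]$, then $L$ is a direct sum of copies of $\mathbb Z$, $\mathbb Z[\zeta_\ell]$ and $\mathbb ZC$.

We also use this observation repeatedly.

$(*)$ *Suppose an $\ell$-group acts monomially, and an abelian subgroup of index $\ell$ acts diagonally. Then every coordinate stratum that is not stable under the whole group contributes a linear stratum to the quotient stack.*

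Indeed, the stabilizer of such a stratum is the abelian subgroup, so Lemma 2.2(b) applies. In particular, if the open stratum is the only stable one, its quotient is linear if and only if the quotient of the whole space is.

*Proof of Proposition 3.1.* The abelian case is Lemma 2.2(b). Otherwise let $P_0$ be an abelian subgroup of index $\ell$. It is normal, and we put $C=P/P_0$. All stacks in this proof lie over $BA$ by means of $\chi$.

**Step 1: reduction to a torus.** Choose characters $\lambda_1,\dots,\lambda_r$ of $P_0$ with trivial common kernel. Let $V_i=\operatorname{Ind}_{P_0}^P\lambda_i$, with its monomial basis. Apply (L3) and $(*)$ to $\prod_i(V_i^N\setminus0)$. It then suffices to show that $[\mathbb T_0/P]$ is linear for each $P$-stable coordinate stratum $\mathbb T_0$.

On such a stratum, for each $i$, all coordinates of some copy of $V_i$ are invertible. Hence $P_0$ acts faithfully on $\mathbb T_0$ by translations. Each element of $P$ acts by a group automorphism followed by a translation. These group automorphisms give an action of $C$, for which $X^*(\mathbb T_0)\cong(\mathbb ZC)^s$.

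Put
$$P_1=P_0\cap\ker\chi,\qquad \mathbb T=\mathbb T_0/P_1,\qquad E=P/P_1,\qquad E_0=P_0/P_1.$$
Then $[\mathbb T_0/P]\cong[\mathbb T/E]$ over $BA$. The group $E$ embeds in $C\times A$, so it is abelian. The group $E_0$ embeds in $A$, so it is cyclic. Let $z$ generate $E_0$.

**Step 2: splitting the torus.** The lattice $L=X^*(\mathbb T)$ has $\ell$-power index in $(\mathbb ZC)^s$. Hence $L_0$ has $\ell$-power index in $J^s$, where $J\cong\mathbb Z[\zeta_\ell]$ is the augmentation ideal. The only prime of $\mathbb Z[\zeta_\ell]$ above $\ell$ is principal. So $L_0$ has trivial Steinitz class and is free.

Reiner's theorem now gives a $C$-equivariant isomorphism of tori
$$\mathbb T\cong\mathbb G_m^a\times\mathbb S^b\times(\mathbb G_m^\ell)^c,\qquad \mathbb S=\mathbb G_m^\ell/\mathbb G_m\subset\mathbb P^{\ell-1}.$$
Here $C$ acts trivially on $\mathbb G_m^a$ and shifts the coordinates of each other factor cyclically. Translations respect any product decomposition, so $E$ acts separately on each factor.

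Since $E$ is abelian, $z$ is translation by a $C$-fixed point. The $C$-fixed points of $\mathbb S$ are the points $(1:\zeta:\dots:\zeta^{\ell-1})$ with $\zeta\in\mu_\ell$. So the $\mathbb S^b$-component of $z$ lies in $\mu_\ell^b$. After changing the decomposition by an element of $\mathrm{GL}_b(\mathbb Z)$, we may assume that $z$ acts nontrivially on at most one factor $\mathbb S$.

**Step 3: reduction to one projective space.** The action of $E$ extends monomially to
$$Y=\mathbb G_m^a\times(\mathbb P^{\ell-1})^b\times(\mathbb A^\ell\setminus0)^c.$$
The only $E$-stable coordinate stratum is $\mathbb T$. By $(*)$, it suffices to prove that $[Y/E]$ is linear.

Each factor $\mathbb G_m$ or $\mathbb A^\ell\setminus0$ is the complement of zero in a representation of $E$.

On a factor $\mathbb P^{\ell-1}$, an element of $E\setminus E_0$ acts by a monomial matrix whose underlying permutation is an $\ell$-cycle. Its $\ell$-th power is scalar, and after rescaling the matrix has order $\ell$. If $z$ acts trivially on this factor, the factor is therefore the projectivization of a representation of $C$. Such a representation is a sum of characters.

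By Lemma 2.2(a), we may discard all these factors. What remains is either $BE$, which is linear, or $[\mathbb P^{\ell-1}/E]$, where $z$ acts as $\operatorname{diag}(1,\zeta,\dots,\zeta^{\ell-1})$ with $\zeta\ne1$.

**Step 4: the remaining factor.** In this last case the image of $E$ in $\mathrm{PGL}_\ell(R)$ is $C\times C$. Since $A$ is cyclic, $\chi$ is not injective on $E$. It is injective on $E_0$. So its kernel is generated by an element $\tau$ of order $\ell$, and $E=\langle\tau\rangle\times E_0$.

Represent the actions of $\tau$ and $z$ by matrices of order $\ell$. They commute up to a primitive $\ell$-th root of unity, so $z$ permutes the eigenspaces of $\tau$ cyclically. We may therefore choose new coordinates $(y_i)_{i\in\mathbb Z/\ell}$ in which $z$ is the cyclic shift and $\tau=\operatorname{diag}(\xi^i)$, with $\xi$ a primitive $\ell$-th root of unity.

Apply $(*)$ to the subgroup $\langle\tau,z^\ell\rangle$. It suffices to treat the open stratum $[\mathbb S/E]$ for the new coordinates. The map
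$$\mathbb S\to\mathbb S,\qquad (y_i)_i\mapsto(y_{i+1}/y_i)_i$$
is an isogeny with kernel $\langle\tau\rangle$, and it commutes with the shift. Since $\chi(\tau)=1$, it induces an isomorphism $[\mathbb S/E]\cong[\mathbb S/E_0]$ *over $BA$*.

By $(*)$ once more, it suffices to treat $[\mathbb P^{\ell-1}/E_0]$, where $z$ acts by the shift. This is the projectivization of a sum of line bundles on $BE_0$, so it is linear. ∎

## 4. Two further constructions

**Proposition 4.1.** *Let $\chi\colon P\to A$ be linear.*

*(a) If $A$ is cyclic, then the homomorphism $P\wr C\to A$ given by $(g_1,\dots,g_\ell;\sigma)\mapsto\prod_i\chi(g_i)$ is linear.*

*(b) If $\chi$ is surjective, then the homomorphism $(P\times_A\dots\times_AP)\rtimes C\to A$ given by $(g_1,\dots,g_\ell;\sigma)\mapsto\chi(g_1)$ is linear.*

*Proof.* For a stack $\mathcal X$ over $BA$, the cyclic power $[\mathcal X^\ell/C]$ lies over $B(A\wr C)$. Define a stack $\Phi\mathcal X$ over $BA$ as follows.

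- In case (a), compose with the product homomorphism $A\wr C\to A$.
- In case (b), pull back to the diagonal subgroup $A\times C\subset A\wr C$, and then compose with the projection to $A$.

In each case $\Phi(BP)$ is the stack in the statement. So it suffices to show that
$$\mathcal L'=\{\mathcal X\in\mathcal L(A):\Phi\mathcal X\in\mathcal L(A)\}$$
satisfies (L0)–(L3).

(L0). In case (a), $\Phi(BA')=B(A'\wr C)$ is linear by Proposition 3.1. In case (b), $\Phi(BA')=[(A/A')^\ell/(A\times C)]$ is a disjoint union of classifying stacks of abelian groups, so Lemma 2.2(b) applies.

(L1). Let $\mathcal U=\mathcal X\setminus\mathcal Z$, and suppose that two of $\mathcal X,\mathcal Z,\mathcal U$ lie in $\mathcal L'$. Then all three are linear. Stratify $\mathcal X^\ell$ according to which coordinates lie in $\mathcal Z$. This stratifies $\Phi\mathcal X$ by the closed part $\Phi\mathcal Z$, the open part $\Phi\mathcal U$, and some mixed strata.

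The group $C$ acts freely on the nonempty proper subsets of $\mathbb Z/\ell$. Hence each mixed stratum is obtained from a product of copies of $\mathcal Z$ and $\mathcal U$, lying over $BA^\ell$. In case (a) one composes with the multiplication $A^\ell\to A$. In case (b) one pulls back along the diagonal $A\to A^\ell$. The mixed strata are thus linear by Lemma 2.2(c). It follows that if two of $\Phi\mathcal X,\Phi\mathcal Z,\Phi\mathcal U$ are linear, so is the third.

(L2). If $\mathcal E\to\mathcal X$ is a vector bundle of rank $r$, then $\Phi\mathcal E\to\Phi\mathcal X$ is a vector bundle of rank $\ell r$.

(L3). If moreover $\dim(\mathcal E\setminus\mathcal U)\le r-c$, then
$$\dim(\Phi\mathcal E\setminus\Phi\mathcal U)\le \ell r-c+(\ell-1)\dim\mathcal X.$$
The last term does not depend on $c$, so (L3) applies to $\Phi\mathcal X$. ∎

The next result lets us handle reductive groups with arbitrary centre.

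**Proposition 4.2.** *Let $\chi\colon P'\to A'$ be linear and surjective, with kernel $Q$, and let $D'\subset P'$ be an abelian subgroup. Let $P=QD$ be a finite $\ell$-group in which $Q$ is normal and $D$ is an abelian subgroup. Suppose that the image of $D$ in $\operatorname{Aut}(Q)$ is contained in the image of $D'$. Then $P$ is linear.*

*Proof.* The group $A=P/Q$ is abelian. Embed it in $\mathbb G_m^r(R)$, and let $P$ act on $(\mathbb A^N\setminus0)^r$ through $A$. By the coordinate stratification and (L3), it suffices to prove that $[\mathbb T/P]\in\mathcal L(1)$ whenever $A$ is a subgroup of a torus $\mathbb T$ acting by translations.

Let $n$ be a power of $\ell$ that kills $D$ and $D'$, and hence $A$. The $n$-th power map on $\mathbb T$ induces an isogeny $\widetilde{\mathbb T}:=\mathbb T/A\to\mathbb T$. The preimage of $A$ is $\Pi=\widetilde{\mathbb T}[n]$, which is a free $\mathbb Z/n$-module. Dividing by the kernel of the isogeny gives
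$$[\widetilde{\mathbb T}/(P\times_A\Pi)]\cong[\mathbb T/P].$$
The left side is a torus torsor over $B(P\times_A\Pi)$. It remains to show that $P\times_A\Pi$ is linear.

Since $\Pi$ is free, the map $\Pi\to A$ lifts to $\psi\colon\Pi\to D$. Thus $P\times_A\Pi\cong Q\rtimes\Pi$, with the action given by $\psi$. By freeness and the hypothesis, the same action is given by some homomorphism $\psi'\colon\Pi\to D'$. Hence
$$P\times_A\Pi\cong Q\rtimes\Pi\cong P'\times_{A'}\Pi,$$
where $\Pi$ maps to $A'$ by $\chi\psi'$. The last group is linear by Lemma 2.2(c). ∎

## 5. Sylow subgroups

We use the following fact [SS, II, §5]: for $\ell\ne p$, a Sylow $\ell$-subgroup of $G^F$ normalizes a maximal torus of $G$. In particular, if $\ell^2\nmid|W|$, it has an abelian subgroup of index at most $\ell$.

**Proposition 5.1.** *Let $q$ be a prime power with $\ell\nmid q$, and let $(\Gamma,\chi)$ be one of the following:*

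- *$\mathrm{GL}_n^\varepsilon(q)$ or $\mathrm O(V)$, with the determinant;*
- *a symmetric group, with the sign;*
- *$\mathrm{Sp}(V)$ with the trivial character, for $\ell$ odd;*
- *$\mathrm{GSp}_{2n}(q)$ with the similitude character, for $\ell=2$.*

*If $P$ is a Sylow $\ell$-subgroup of $\Gamma$, then $\chi\colon P\to\chi(P)$ is linear.*

*Proof.* The group $A=\chi(P)$ is cyclic.

For the linear, unitary, orthogonal and symplectic groups, we recall the descriptions of Weir [We] and Carter–Fong [CF]. Write the natural module as $V_1^m\oplus V_0$ with $m$ maximal, the sum being orthogonal when there is a form. Let $\Gamma_i$ be the corresponding classical group of $V_i$. The space $V_1$ is specified by this table, in which $\eta=\pm1$.

| $\Gamma$ | $\ell$ | $\Gamma_1$ |
|---|---|---|
| $\mathrm{GL}_n^\varepsilon(q)$ | odd | $\mathrm{GL}_e^\varepsilon(q)$, with $e$ the order of $\varepsilon q$ mod $\ell$ |
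| $\mathrm{GL}_n^\varepsilon(q)$ | $2$ | $\mathrm{GL}_2^\varepsilon(q)$ |
| $\mathrm{Sp}(V)$, $\mathrm O(V)$ | odd | $\mathrm{Sp}_{2e}(q)$, $\mathrm O^\eta_{2e}(q)$, with $e$ the order of $q^2$ mod $\ell$ and $q^e\equiv\eta \pmod\ell$ |
| $\mathrm O(V)$ | $2$ | $\mathrm O_2^\eta(q)$, with $q\equiv\eta\pmod4$ |

The subgroup $(\Gamma_1\wr\mathfrak S_m)\times\Gamma_0$ has index prime to $\ell$. This can be checked from the order formulas and the identity
$$v_\ell(x^j-1)=v_\ell(x-1)+v_\ell(j),$$
which holds for $x\equiv1$ mod $\ell$ (mod $4$ if $\ell=2$).

For odd $\ell$, the Sylow subgroups of $\Gamma_1$ are cyclic and those of $\Gamma_0$ are trivial. For $\ell=2$, both $V_i$ have dimension at most $2$, and the Sylow subgroups of both $\Gamma_i$ have an abelian subgroup of index at most $2$.

The symmetric groups have the same description with $\Gamma_0=1$. Take $\Gamma_1=\mathfrak S_2$ if $\ell=2$, and $\Gamma_1=1$ otherwise.

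We may therefore take $P=(P_1\wr\Sigma)\times P_0$, where $P_i\subset\Gamma_i$ and $\Sigma\subset\mathfrak S_m$ are Sylow subgroups. The restrictions of $\chi$ to the $P_i$ are linear by Proposition 3.1.

The character $\chi$ is trivial on $\Sigma$. For odd $\ell$ this is because it takes only the values $\pm1$ there. For $\ell=2$ it is because $\Sigma$ permutes blocks of size two. The group $\Sigma$ is a product of iterated wreath products of $C$. Proposition 4.1(a) and Lemma 2.2(c) now show that $\chi|_P$ is linear.

Finally, $\mathrm{GSp}_{2n}(q)$ contains the subgroup
$$\{(g_i)\in\mathrm{GL}_2(q)^n:\det g_1=\dots=\det g_n\}\rtimes\mathfrak S_n.$$
Its index is odd, because $v_2|\mathrm{Sp}_{2n}(q)|=n\,v_2(q^2-1)+v_2(n!)$. The similitude character is the common determinant. So $P\to A$ is obtained from the determinant on a Sylow $2$-subgroup of $\mathrm{GL}_2(q)$ by the construction of Proposition 4.1(b) and by fibre products over $A$. Hence it is linear. ∎

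**Theorem 5.2.** *If $\ell\nmid p\,t(G)$, then the Sylow $\ell$-subgroups of $G^F$ are linear.*

*Proof.* We identify algebraic groups with their $\overline{\mathbb F}_p$-points, and we use the Lang–Steinberg theorem and the classification of Steinberg endomorphisms [MT, §§21–22].

**Step 1: simple groups.** Let $H$ be simple and simply connected, with a Steinberg endomorphism $F$, and suppose $\ell\nmid p\,t(H)$.

If $\ell\nmid|Z(H)|$, put $\hat H=H$. Otherwise, the list of torsion primes shows that either $H=\mathrm{SL}_n$, or $H=\mathrm{Sp}_{2n}$ with $\ell=2$ and $p$ odd. In these cases put $\hat H=\mathrm{GL}_n$ or $\mathrm{GSp}_{2n}$ respectively. Then $F$ extends to $\hat H$, with fixed group $\mathrm{GL}_n^\varepsilon(q)$ or $\mathrm{GSp}_{2n}(q)$.

*Claim.* The surjection from a Sylow $\ell$-subgroup of $\hat H^F$ onto the Sylow $\ell$-subgroup of $\hat H^F/H^F$ is linear.

If $\hat H\ne H$, this is Proposition 5.1. If $\hat H=H$, we must show that the Sylow subgroup of $H^F$ is linear. There are three cases.

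- In type $A$, it is the kernel of the determinant on a Sylow subgroup of $\mathrm{GL}_n^\varepsilon(q)$. Use Proposition 5.1 and Lemma 2.2(c).
- In types $B,C,D$, excluding the Suzuki and triality groups, $\ell$ is odd. The Sylow subgroup is isomorphic to that of a symplectic or orthogonal group, so Proposition 5.1 applies.
- In all other cases $\ell^2\nmid|W|$, so Proposition 3.1 applies. This is read off from the following table.

| Type | ${}^2B_2$ | ${}^3D_4$ | $G_2,{}^2G_2$ | $F_4,{}^2F_4$ | $E_6,{}^2E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| Order of $W$ | $2^3$ | $2^6 3$ | $2^2 3$ | $2^7 3^2$ | $2^7 3^4 5$ | $2^{10}3^4\cdot5\cdot7$ | $2^{14}3^5 5^2 7$ |
| Excluded $\ell$ | $2$ | $2$ | $2$ | $2,3$ | $2,3$ | $2,3$ | $2,3,5$ |

This proves the claim.

Now let $T_H$ be an $F$-stable maximal torus of $H$, and put $\hat T_H=T_HZ(\hat H)$. The cokernel of
$$\hat T_H^F\to(\hat T_H/Z(\hat H))^F=(T_H/Z(H))^F\tag{2}$$
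embeds in $Z(\hat H)/(F-1)Z(\hat H)$. If $\hat H=H$, this group has order prime to $\ell$. Otherwise it is trivial by Lang's theorem. So (2) is surjective on Sylow $\ell$-subgroups.

Let $D_H$ be the Sylow $\ell$-subgroup of $\hat T_H^F$. Choose a Sylow $\ell$-subgroup $P_H\supset D_H$ of $\hat H^F$. Then $Q_H=P_H\cap H^F$ is a Sylow $\ell$-subgroup of $H^F$, and $P_H\to P_H/Q_H$ is linear by the claim.

**Step 2: arbitrary $G$.** Let $G'=[G,G]$, and let $\tilde G\to G'$ be its simply connected cover. The endomorphism $F$ lifts to $\tilde G$ and permutes the simple factors. Choose one factor $H$ in each orbit, and let $m_H$ be the length of that orbit. Projection gives
$$\tilde G^F\cong\prod_H H^{F^{m_H}}.$$
Apply Step 1 to each pair $(H,F^{m_H})$, with the torus $T_H$ determined by $T$. Put
$$P'=\prod_H P_H,\qquad D'=\prod_H D_H,\qquad Q=\prod_H Q_H.$$
Then $P'\to P'/Q$ is linear, and $Q$ is a Sylow $\ell$-subgroup of $\tilde G^F$.

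The kernel of $\tilde G\to G'$ is central and has order prime to $\ell$. Hence the kernel and cokernel of $\tilde G^F\to G'^F$ have order prime to $\ell$. We may thus regard $Q$ as a Sylow $\ell$-subgroup of $G'^F$.

Let $D$ be the Sylow $\ell$-subgroup of $T^F$. It acts on each $H$ through $(T_H/Z(H))^{F^{m_H}}$. By the surjectivity of (2) on Sylow subgroups, each element of $D$ acts on $\tilde G^F$ in the same way as some element of $D'$. So $D$ normalizes $Q$, and Proposition 4.2 shows that $P=QD$ is linear.

It remains to see that $P$ is a Sylow subgroup. Since $T\cap G'$ is connected, Lang's theorem shows that $T^F$ surjects onto $(G/G')^F=G^F/G'^F$. Thus the $\ell$-group $P$ contains a Sylow subgroup of $G'^F$ and maps onto the Sylow subgroup of $G^F/G'^F$. It is therefore a Sylow subgroup of $G^F$. ∎

## 6. Specialization

Keep $R,K,k$ as in Section 2, and fix $\nu\ge1$. The two-out-of-three rule (L1) calls for long exact sequences, so we work with Rost's complexes [Ro].

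For a scheme $Y$ of finite type over a field, put
$$\mathcal C_i(Y)=\bigoplus_{\dim y=i}K^M_*(\kappa(y))/\ell^\nu,$$
with differential given by residues. The part of the $i$-th homology that comes from $K_0^M$ is $CH_i(Y)/\ell^\nu$.

Let $X$ be a quasi-projective $R$-scheme. Since $X$ is excellent, the residues along codimension-one specializations also define a complex on $X$ ([Ka]; see also [EKM, §49]). Let
$$\partial\colon\mathcal C_i(X_K)\to\mathcal C_i(X_k)$$
be the component of its differential from the generic fibre to the special fibre. It anticommutes with the differentials. It commutes with smooth pullback and finite pushforward, by the standard compatibility of residues with unramified extensions and with norms.

For a uniformizer $\pi$ of $R$, define
$$s(x)=\partial(\{\pi\}\cdot x).$$
This is a chain map that preserves the Milnor degree and commutes with smooth pullback and finite pushforward. It does not depend on $\pi$, because units of $R$ are $\ell^\nu$-th powers. On cycles it sends $[V]$ to $[\overline V_k]$. So it induces the usual specialization map of [Fu, §20.3].

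Let $K'/K$ be a finite extension, with ring of integers $R'$ and uniformizer $\pi'$. The residue field is again $k$, and $N_{K'/K}\pi'$ is a uniformizer of $R$. Pushing forward along $X_{R'}\to X$ and using the projection formula gives
$$\partial'(\{\pi'\}\cdot x_{K'})=\partial(\{N_{K'/K}\pi'\}\cdot x)=s(x).$$
Passing to the direct limit over $K'$, we obtain a chain map
$$s\colon\mathcal C_\bullet(X_{\overline K})\to\mathcal C_\bullet(X_k).$$

Let $\Delta_i(X)$ be the $i$-th homology group of its cone. These groups have the following properties.

1. A closed subscheme $Z\subset X$ gives a long exact sequence
$$\cdots\to\Delta_i(Z)\to\Delta_i(X)\to\Delta_i(X\setminus Z)\to\Delta_{i-1}(Z)\to\cdots.$$
2. For a vector bundle $E\to X$ of rank $r$, pullback gives $\Delta_i(X)\cong\Delta_{i+r}(E)$. This follows from homotopy invariance on each fibre [Ro, Proposition 8.6].
3. We have $\Delta_i(X)=0$ for $i>\dim X+1$, where dimension is measured on the fibres as before.
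4. For a finite étale map $f$ of degree $d$, we have $f_*f^*=d$.

We extend $\Delta_i$ to stacks $\mathcal X=[X/\Gamma]$, for any finite group $\Gamma$, as in [T1, EG]. Choose a vector bundle $\mathcal E\to\mathcal X$ of rank $r$ and an open substack $U\subset\mathcal E$ that is a quasi-projective scheme, with $\dim(\mathcal E\setminus U)<i+r-2$. Such a choice exists: use the locus of fibrewise injective maps in the representation $\operatorname{Hom}(R\Gamma,R^N)$, for large $N$. Put
$$\Delta_i(\mathcal X)=\Delta_{i+r}(U).$$
Two choices $U$ and $U'$ give the same group, because properties 1–3 identify both with the corresponding group of $U\times_{\mathcal X}U'$. Properties 1–3 carry over to stacks.

**Proposition 6.1.** *If a Sylow $\ell$-subgroup $P$ of a finite group $\Gamma$ is linear, then*
$$\mathrm{sp}\colon CH^*B\Gamma_{\overline K}\otimes\mathbb Z_{(\ell)}\to CH^*B\Gamma_k\otimes\mathbb Z_{(\ell)}$$
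*is an isomorphism of rings.*

*Proof.* Consider the class of stacks $\mathcal X$ with $\Delta_i(\mathcal X)=0$ for all $i$. We check that it satisfies (L0)–(L3) for $A=1$.

It contains $\operatorname{Spec}R$. Indeed, the Milnor K-theory modulo $\ell^\nu$ of an algebraically closed field is $\mathbb Z/\ell^\nu$ in degree zero, and $s(1)=1$. Conditions (L1) and (L2) follow from properties 1 and 2. In the situation of (L3), for fixed $i$ and large $c$, properties 1–3 give
$$\Delta_i(\mathcal X)\cong\Delta_{i+\operatorname{rk}\mathcal E}(\mathcal E)\cong\Delta_{i+\operatorname{rk}\mathcal E}(\mathcal U)=0.$$
So the class contains $\mathcal L(1)$, and $\Delta_*(BP)=0$.

If $\Gamma$ acts freely on $U$, then $U/P\to U/\Gamma$ is finite étale of degree prime to $\ell$. Property 4 therefore gives $\Delta_*(B\Gamma)=0$. Hence $s$ is an isomorphism on homology, and in particular on Chow groups modulo $\ell^\nu$.

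This holds for every $\nu$. The groups $CH^jB\Gamma$ with $j>0$ are killed by $|\Gamma|$, so specialization is an isomorphism after tensoring with $\mathbb Z_{(\ell)}$. It is a ring homomorphism by [Fu, §20.3]. ∎

*Proof of Theorem C.* By Proposition 6.1, it suffices to show that the Sylow subgroups are linear. Case 1 is Theorem 5.2, and case 4 is Proposition 3.1. In cases 2 and 3, the Sylow subgroup is either a group $P$ from Proposition 5.1 or the kernel of $\chi\colon P\to\chi(P)$. Both are linear by Lemma 2.2(c). ∎

## 7. The computation in characteristic $p$

The next proposition is due to Brokemper for split special groups [Br, Proposition A]. We adapt his argument. In this section $k=\overline{\mathbb F}_p$, and $S$ and all Chow rings are tensored with $\Lambda$. Let $I\subset S^W$ be the ideal generated by the elements $f-F^*f$.

**Proposition 7.1.** *Restriction from $BG$ induces an isomorphism $S^W/I\cong CH^*BG^F_k$.*

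*Proof.* Since $t(G)$ is invertible, Demazure's results [De] show that $S\to CH^*(G/B)$ is surjective and that $S$ is free of rank $|W|$ over $S^W$. Choose $u\in S^{\dim G/B}$ whose image is the class of a point.

For a smooth $G$-scheme $Y$, let $\varpi\colon[Y/B]\to[Y/G]$ be the flag bundle, and identify $CH^*_B(Y)$ with $CH^*_T(Y)$. We have $\varpi_*u=1$. So
$$\rho_Y(x)=\varpi_*(ux)$$
is a $CH_G^*(Y)$-linear retraction of $\varpi^*\colon CH^*_G(Y)\to CH^*_T(Y)$. These retractions commute with pullback along $Y\to\operatorname{Spec}k$.

Take $Y$ to be a point. Then $CH^*BG$ is a direct summand of $S$ contained in $S^W$. It agrees with $S^W$ rationally [EG, Proposition 6], so $CH^*BG=S^W$.

Next let $T\times T$ act on $G$ by $(t_1,t_2)x=t_1xt_2^{-1}$. The quotient stack is $BT\times_{BG}BT$, so there is a homomorphism
$$S\otimes_{S^W}S\to CH^*_{T\times T}(G)=CH_T^*(G/B).\tag{3}$$
By the Bruhat decomposition, the target is free of rank $|W|$ over the first copy of $S$, and its reduction modulo $S_+$ is $CH^*(G/B)$. The graded Nakayama lemma shows that (3) is surjective. The source is free of the same rank, so (3) is an isomorphism.

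Now let $Y=G$ with the action $g\cdot x=gxF(g)^{-1}$. The orbit map of the identity is surjective by Lang–Steinberg, and it is étale because $dF$ is nilpotent. Thus $[Y/G]\cong BG^F$.

The torus $T$ acts on $Y$ through the graph of $F$ in $T\times T$. Hence $[Y/T]\to[G/(T\times T)]$ is a torsor under the quotient of $T\times T$ by this graph. The first Chern classes of the characters of that quotient are
$$F^*x\otimes1-1\otimes x,\qquad x\in X^*(T).$$
The Chow ring of a torus torsor is the quotient of the Chow ring of its base by these classes. By (3), we obtain
$$CH_T^*(Y)=S/IS.$$

In particular, $S\to CH_T^*(Y)$ is surjective. Applying the retractions shows that $S^W\to CH_G^*(Y)$ is surjective. Since $CH_G^*(Y)$ injects into $S/IS$, the kernel is $S^W\cap IS$. The $S^W$-linear retraction $S\to S^W$ shows that this intersection equals $I$. ∎

*Proof of Theorem A.* Take $p_0=p$ and choose an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$. By Theorem C, specialization is an isomorphism at every prime that is not invertible in $\Lambda$. Now apply Proposition 7.1. ∎

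*Proof of Corollary B.* The groups $\mathrm{GL}_n$, $\mathrm{SL}_n$ and $\mathrm{Sp}_{2m}$ have torsion index $1$. For each of them, $S^W$ is the polynomial ring on the indicated Chern classes of the natural representation $V$. We have $F^*c_i=(\varepsilon q)^ic_i$, with $\varepsilon=1$ in the symplectic case. The ideal $I$ is generated by the elements $c_i-F^*c_i$, which gives the presentations.

The Brauer lift of $V$ is a virtual representation whose reduction modulo $p$ is $[V]$. Specialization commutes with Chern classes, so it sends the Chern classes of the Brauer lift to those of $V$, as in [Br, §3]. ∎

## 8. Sharpness and cobordism

We use Yagita's theorem ([Yag]; see also [T2, Chapter 8]). For a finite group $\Gamma$, consider the restriction map
$$CH^*B\Gamma_{\mathbb C}/\ell\to\varprojlim_E CH^*BE_{\mathbb C}/\ell,$$
where the limit is over the elementary abelian $\ell$-subgroups, with inclusions and conjugations as morphisms. The theorem says that the kernel consists of nilpotent elements, and that every element of the target has some $\ell^j$-th power in the image.

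By Quillen's description of this limit [Qu], the irreducible components of $\operatorname{Spec}(CH^*B\Gamma_{\mathbb C}/\ell)$ correspond to the conjugacy classes of maximal elementary abelian $\ell$-subgroups. The dimension of a component is the rank of the corresponding subgroup.

In this section $S$ and $I$ have integer coefficients again.

*Proof of Theorem D.* (1) Some power of $F^*$ acts on $X^*(T)$ as multiplication by a positive power of $p$. Hence $1-F^*$ is invertible on $S^W/p$ in every positive degree, and $(S^W/I)/p=\mathbb F_p$.

On the other hand, $G^F$ contains a subgroup of order $p$, whose mod $p$ Chow ring is $\mathbb F_p[x]$. The total Chern class of the regular representation of $G^F$ restricts to $(1-x^{p-1})^{|G^F|/p}\neq1$. So $CH^*BG^F_{\mathbb C}/p$ is nonzero in some positive degree.

(2) Since $\ell\neq p$ is a torsion prime, $G$ has an elementary abelian $\ell$-subgroup $E$ that lies in no torus [St, Theorem 2.28]. For sufficiently divisible $a$, the number $q=p^a$ satisfies $q\equiv1\pmod\ell$ and $E\subset G(\mathbb F_q)$.

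Take $T$ split, of rank $r$. Then $I\subset\ell S^W$, so $(S^W/I)/\ell=S^W/\ell$. This is a subring of $S/\ell$ over which $S/\ell$ is integral. It is therefore a domain of dimension $r$.

Suppose that $CH^*BG(\mathbb F_q)_{\mathbb C}/\ell$ were also a domain of dimension $r$. Then all maximal elementary abelian $\ell$-subgroups of $G(\mathbb F_q)$ would be conjugate and of rank $r$. They would thus be conjugate to $T[\ell]$. This contradicts the choice of $E$. ∎

*Proof of Corollary E.* By (1),
$$CH^*B\Gamma_{\mathbb C}/\ell\cong\mathbb F_\ell[\,f_i: q^{d_i}\equiv1 \bmod \ell\,].$$
In particular, this ring is reduced. The mod $\ell$ cycle map is injective for elementary abelian groups. So an element in the kernel of the cycle map for $\Gamma$ restricts to zero on every elementary abelian $\ell$-subgroup. By Yagita's theorem it is nilpotent, hence zero.

The cycle map factors through $MU^*(B\Gamma)\hat\otimes_{MU^*}\mathbb F_\ell$ [T1], so Totaro's map is injective as well.

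Since $\ell\nmid t(G)$, the integral cohomology of the corresponding complex group has no $\ell$-torsion [Bo]. Under this hypothesis, Guillot [Gu, §3] proved that $MU^*(B\Gamma)\hat\otimes_{MU^*}\mathbb F_\ell$ is a polynomial ring with one generator of degree $2d_i$ for each $i$ such that $q^{d_i}\equiv1 \pmod \ell$. The source and target therefore have the same finite dimension in corresponding degrees, and the injection is an isomorphism. ∎
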